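\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\tr{{\rm tr}\,}
\def\ep{\epsilon}
\def\ha{\hat\alpha}
\def\cP{{\cal P}}
\def\cR{{\cal R}}
\def\cZ{{\cal Z}}
\def\cV{{\cal V}}
\begin{document}

\begin{center}
{\LARGE\bf The Higgs Mass at Two Loops in\\[2mm]
Orbifold Gauge-Higgs Unification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Gauge-Higgs unification derives the Higgs mass from the effective potential
for a Wilson line phase. Hosotani and collaborators estimated this mass at one
loop, in flat and in Randall-Sundrum (RS) spacetime \cite{H,HM}. Here we go to
two loops. In flat spacetime we obtain the complete two-loop potential on
$S^1/Z_2$ in closed form, for any gauge group, parities and massless bulk
fermions. With it we determine the Higgs and $W$ masses of the $SU(3)$ model at
next-to-leading order. In the RS spacetime we obtain the exact coefficient of
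the two-loop cutoff logarithm. Gluon exchange changes the top quark loop by a
fraction $3\alpha_s kR\ln(\Lambda/k)\simeq3.6\ln(\Lambda/k)$, which is
$\frac12\pi kR$ times the flat coefficient. The cutoff-independent two-loop term
in the RS spacetime is not computed.

The one-loop potential is now known exactly in warped space \cite{OW}, including
realistic models \cite{FHHOY}. Two-loop potentials are known on the circle, for
QED \cite{MY} and for $SU(N)$ \cite{HSY}. They are finite, but the circle has
neither chiral fermions nor a Higgs doublet. On the orbifold, von Gersdorff and
Hebecker found the logarithmic part of the two-loop Casimir energy for an
unbroken group without a Wilson line \cite{GH}. The effect of a gluon resonance
was computed in a four-dimensional composite Higgs model in \cite{BGMR}. To our
knowledge the two-loop Wilson line potential on an orbifold has not been given
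before. We use the projected propagators of \cite{GGH} and the one-loop brane
divergences of \cite{CMS,GIQ}.

The metric is $ds^2=e^{-2ky}dx_\mu dx_\mu+dy^2$ with $0\le y\le\pi R$, and the
Euclidean action is
\begin{equation}
I=\int d^4x\,dy\sqrt G\,\Big[\tfrac14F^a_{MN}F^{aMN}
+\sum\bar\psi(\Gamma^MD_M+M)\psi\Big].
\end{equation}
The parity matrices are $P_0$ and $P_\pi$, with a free sign at each brane for
each fermion multiplet, and $U=P_\pi P_0$. There are no brane fields. We put
\[
g^2=\frac{g_5^2}{\pi R}=4\pi\alpha_W,\qquad \kappa=\frac1{16\pi^2},\qquad
\ha=\frac{g^2\kappa}2=\frac{\alpha_W}{8\pi}.
\]
For a product group, ratios of couplings are absorbed in the generators $T^a$.
The $SU(3)$ model has $P_0=P_\pi={\rm diag}(-1,-1,1)$ and the phase
$\theta=g_5\int_0^{\pi R}dy\,A_y^7$.

We work in the background Feynman gauge with $d=4-2\ep$ noncompact dimensions
and $\tr1=4$ for spinors. The brane kinetic terms are renormalized in the
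$\overline{\rm MS}$ scheme, and $\Lambda$ is the scale at which they vanish.

\section*{The two-loop potential in flat spacetime}

Let $k=M=0$, and let $A_y$ be constant and odd under both parities. Denote by
$\mathfrak k$ the algebra of generators commuting with $A_y$ and $U$. Choose an
orthonormal basis of $\mathfrak k$ with $P_0T^aP_0=\eta_aT^a$, and define in
each representation
\begin{equation}
Q=\sum_{a\in\mathfrak k}\eta_a\,T^aT^a .
\end{equation}
Diagonalize $A_y$, $U$ and $Q$ together. Indices $a,b,c$ label adjoint states
and $i,j$ label the states of all fermion multiplets. If $e^{i\phi}$ is the
eigenvalue of $Ue^{-2\pi iRg_5A_y}$, the Kaluza-Klein (KK) masses are
$m_n=(n+\phi/2\pi)/R$. Put
\[
C_s(\phi)=\sum_{w\ge1}\frac{\cos w\phi}{w^s},\qquad
S_s(\phi)=\sum_{w\ge1}\frac{\sin w\phi}{w^s},\qquad
L_w=\ln(2\pi e^{\gamma}w\Lambda R),
\]
and write $X_a=C_3(\phi_a)$, $X_i=C_3(\phi_i)$. In the normalization of
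\cite{H}, our main result is
\begin{align}
V_{\rm eff}&=\frac{3}{128\pi^6R^4}\,f,\qquad f=f_1+\ha f_2,\qquad
f_1=-3\sum_aC_5(\phi_a)+4\sum_iC_5(\phi_i),\nonumber\\
f_2&=3\sum_{abc}|f_{abc}|^2X_aX_b
+4\sum_{aij}|T^a_{ij}|^2\,(X_iX_j-X_aX_i-X_aX_j)\nonumber\\
&\quad+\sum_{w\ge1}\frac1{w^5}\Big[(91-92L_w)\sum_aQ_a\cos w\phi_a
+(144L_w-180)\sum_iQ_i\cos w\phi_i\Big].
\label{main}
\end{align}
The function $f_1$ is the known one-loop potential. The first line of $f_2$ is
a quarter of the circle result. The second line comes from the fixed points.

\medskip\noindent{\it Reduction of the graphs.}
View the circle theory as a $d$-dimensional theory with coupling $g$. The
reflection $\cP$ is a symmetry of it, and orbifolding multiplies each propagator
by $\frac12(1+\cP)$. On vector indices $\cP$ acts as
$\cR={\rm diag}(1,\dots,1,-1)$. Nonconstant modes of $A_y$ have no tadpoles,
since by gauge invariance the static effective action depends only on the Wilson
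line. So only sunset and figure-eight graphs are needed.

A vertex is unchanged when $\cP$ acts on all its legs. A sunset graph is
therefore $\frac14$ of the sum of the circle graph and three graphs with $\cP$
on one line. A figure-eight graph is $\frac14$ of the sum of the graphs with
$\cP$ on neither, either or both loops.

Let $A(m)=\int d^dp\,(2\pi)^{-d}(p^2+m^2)^{-1}$ and $B=\sum_nA(m_n)$. The circle
graphs give \cite{GH,HSY}
\[
\tfrac94g^2\sum|f_{abc}|^2B_aB_b
+3g^2\sum|T^a_{ij}|^2(B_iB_j-B_aB_i-B_aB_j),
\]
with $B=\kappa C_3(\phi)/\pi^2R^2$ at $d=4$. A quarter of this is the first line
of $f_2$.

The remaining graphs are fixed by a selection rule. The momentum along $y$ and
the charge under $A_y$ are conserved at both vertices of a sunset, and $\cP$
reverses both. Hence the line carrying $\cP$ has zero momentum along $y$ and zero
charge. It is massless, and the other two lines have equal masses $m$. If it is a
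gauge or ghost line, it lies in $\mathfrak k$ and the group factor is $Q$.

Call the three momenta $K_1,K_2,K_3$, with $K_3$ on the massless line. Dividing
by $K_1^2K_2^2K_3^2$ and integrating replaces the possible numerators by
\begin{equation}
K_3^2\to A(m)^2,\qquad K_1^2,\ K_2^2\to0,\qquad m^2\to\iota A(m)^2,\qquad
\iota=-\frac{d-2}{2(d-3)} .
\end{equation}
The last rule is the standard vacuum integral with masses $(m,m,0)$ \cite{FJJ}.
We now list the graphs in units of $\frac14g^2\sum QA(m)^2$, where the sum runs
over the modes on the circle.

\begin{enumerate}
\item {\it Gauge sunset.} The weight is $-\frac1{12}$ and $\cP$ has three
positions. With $\cV_{LMN}=\delta_{LM}(K_1-K_2)_N+\mbox{cyclic}$, the numerator
is
\begin{align*}
\cV_{LMN}\cV_{LMN}-2\cV_{LMy}\cV_{LMy}
&=3d\,(K_1^2+K_2^2+K_3^2)-2(K_1^2+K_2^2+4K_3^2)\\
&\quad-4(2d-1)m^2 .
\end{align*}
The contribution is $-\frac14(3d-8)+(2d-1)\iota$.

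\item {\it Ghost sunset.} The weight is $\frac12$. With $\cP$ on the gauge line
and $K_3=K_1-K_2$, the numerator is $K_1\cdot K_2-2m^2$, which gives
$-\frac14-\iota$. With $\cP$ on a ghost line, the numerator is the product of the
two ghost momenta and reduces to $\frac12K_3^2$. The two such graphs give
$\frac12$ together.

\item {\it Figure eight.} With $\cP$ on one loop, that loop is massless and
vanishes. With $\cP$ on both loops, use
$f^{ecd}\cP^{ca}\cP^{db}=\cP^{ee'}f^{e'ab}$. This forces $e\in\mathfrak k$ and
again produces $Q$. The contribution is
$\frac14[(\tr\cR)^2-\tr\cR^2]=\frac14d(d-3)$.

\item {\it Fermion sunset.} The weight is $\frac12$. With $\cP$ on a fermion
line, the trace reduces to three $\Gamma$ matrices and vanishes. With $\cP$ on
the gauge line and $K_3=K_1-K_2$, the numerator is
\[
\cR_{MN}\,\tr\big[\Gamma_M(\Gamma\cdot K_1)\Gamma_N(\Gamma\cdot K_2)\big]
=4\big[(3-d)K_1\cdot K_2-4m^2\big].
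\]
The contribution is $d-3-8\iota$.
\end{enumerate}
Adding these, the fixed points contribute
\begin{gather}
\frac{g^2}{16}\Big[\Omega_V\sum_{a,n}Q_aA(m_{a,n})^2
+\Omega_F\sum_{i,n}Q_iA(m_{i,n})^2\Big],\label{tw}\\
\Omega_V=(d-3)^2-\frac{4(d-1)(d-2)}{d-3}=-23-12\ep+O(\ep^2),\nonumber\\
\Omega_F=\frac{4(d-1)^2}{d-3}=36+24\ep+O(\ep^2).\nonumber
\end{gather}

\medskip\noindent{\it Renormalization.}
On the brane $I=0,\pi$ add the terms
$\frac14r_I^{ab}F^a_{\mu\nu}F^b_{\mu\nu}+\bar\psi_+\rho_I\gamma_\mu D_\mu\psi_+$,
where $\psi_+$ is the even part of $\psi$. Terms containing $D_y\psi_-$ are
removed by a field redefinition \cite{APS}. For an unbroken group with Casimir
operator $C$, the one-loop brane divergences are known to be \cite{CMS}
\[
\frac{\delta m^2}{m^2}=\frac{23}6\,g^2\kappa C\ln\frac{\Lambda^2}{\mu^2}
\quad\mbox{(vectors)},\qquad
\frac{\delta m^2}{m^2}=\frac92\,g^2\kappa C\ln\frac{\Lambda^2}{\mu^2}
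\quad\mbox{(fermions)}.
\]
These graphs have one reflected line. For a general parity matrix only their
group factor changes. Let $\eta^I_a$ be the parity of $T^a$ under $P_I$, and put
$\hat Q_I=\sum_a\eta_a^IT^aT^a$, summed over the whole algebra. A reflected gauge
line gives $\hat Q_I$, and a reflected fermion line gives
$T^aP_IT^a=\hat Q_IP_I$. Thus $C$ is replaced by $\hat Q_I$; compare \cite{GIQ}.
In the adjoint representation $\hat Q_I$ vanishes on odd generators, so no
$F_{\mu y}^2$ counterterm is needed. The running couplings are
\begin{equation}
r_I(\mu)=-\frac{23}{12}\,\kappa g_5^2\,\hat Q_I\ln\frac\Lambda\mu,\qquad
\rho_I(\mu)=-\frac94\,\kappa g_5^2\,\hat Q_I\ln\frac\Lambda\mu .
\label{run}
\end{equation}
The counterterms follow by the replacement $\ln(\Lambda/\mu)\to-1/2\ep$.

To first order, brane terms shift a vector mass by
$\delta m^2/m^2=-2\langle r_0+r_\pi\rangle/\pi R$, and a fermion mass by the same
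expression with $\rho_I$. A diagonal matrix element is unchanged by conjugation
with $e^{isA_y}$ or $U^n$. These conjugations send
\[
P_I\to e^{2isA_y}P_I,\qquad P_0\to U^{2n}P_0,\qquad P_\pi\to U^{2n+1}P_0 .
\]
Averaging over $s$ and $n$ projects onto $\mathfrak k$, so
$\langle\hat Q_0+\hat Q_\pi\rangle=2Q$. The counterterm graph is
$\frac12\sum\delta m^2A(m)$, multiplied by $\frac12(d-1)$ for vectors and by $-2$
for fermions.

Now set $\mu=\Lambda$ and write $A=-\kappa h\,m^2(\Lambda^2/m^2)^\ep/\ep$, where
$h=1+\ep+O(\ep^2)$. Hurwitz's formula for the zeta function gives
\[
\cZ(s)\equiv\sum_nm_n^4\Big(\frac{\Lambda^2}{m_n^2}\Big)^s
=\frac{4(\Lambda R)^{2s}}{R^4}\,\Gamma(5-2s)\sin\pi s
\sum_{w\ge1}\frac{\cos w\phi}{(2\pi w)^{5-2s}} .
\]
Hence $\cZ(0)=0$ and
\[
\cZ'(0)=\frac{3C_5(\phi)}{\pi^4R^4},\qquad
\cZ''(0)=\frac{12}{\pi^4R^4}\sum_w\frac{\cos w\phi}{w^5}
\Big(L_w-\frac{25}{12}\Big).
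\]
For each tower, (\ref{tw}) and the counterterm add to
\[
\frac{g^2\kappa^2Q}{16\ep^2}
\Big[\Omega\,h^2\cZ(2\ep)-2\,\Omega|_{\ep=0}\;\chi\,h\,\cZ(\ep)\Big],
\]
with $\chi=(d-1)/3$ for vectors and $\chi=1$ for fermions. The pole cancels. The
limit is $g^2\kappa^2Q/16$ times
\[
-23\cZ''(0)-\tfrac{302}3\cZ'(0)\quad\mbox{(vectors)},\qquad
36\cZ''(0)+120\cZ'(0)\quad\mbox{(fermions)}.
\]
This is the second line of $f_2$, and (\ref{main}) is established.

\medskip\noindent{\it Checks.}
The numbers $-23$ and $36$ in (\ref{tw}) were found without using \cite{CMS}, so
the cancellation of the pole is a test. For $P_I=1$ and $A_y=0$, the term
$-92\ln\Lambda R$ reproduces the logarithm of \cite{GH}.

A further test involves both lines of $f_2$. Take the pure $SU(3)$ model at small
$\theta$, with $m=\theta/2\pi R$ and $\ell=\ln(m^2R^2)$. Using Table 1 below, the
coefficient of $g^2\kappa^2m^4\ell^2$ in $V_{\rm eff}$ is
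$\frac{243}8+\frac{345}8=\frac{147}2$. The low-energy theory is
$SU(2)\times U(1)$ with one doublet and $g'^2=3g^2$, and its one-loop potential is
$\frac{27}2\kappa m^4\ell$. In its renormalization group improvement, the running
gauge couplings contribute $-\frac{111}4$ to this coefficient. The term
$-9g^2\kappa\lambda$ in $d\lambda/d\ell$ contributes $-\frac{243}4$. The field
normalization $1+6g^2\kappa\ell$ contributes $162$. The sum is again
$\frac{147}2$.

\section*{The Higgs mass \& the $W$ mass}

We specialize to the $SU(3)$ model. For generic $\theta$, the algebra
$\mathfrak k$ is spanned by $T=\frac12\lambda^7$ and the photon generator
$Y={\rm diag}(-2,1,1)/2\sqrt3$. Thus $Q=Y^2-T^2$. The adjoint has four states with
$\phi=\pm\theta$ and $Q=\frac12$, two with $\phi=\pm2\theta$ and $Q=-1$, and two
neutral states. The triplet has two states with $\phi=\pm\theta$ and
$Q=-\frac16$, and one with $T=0$. The phases of a fermion are shifted by
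$\delta=0$ or $\pi$ according to its periodicity.

Put $c_j=C_3(j\theta)$, $s_j=C_3(j\theta+\delta)$ and
\[
\langle c,s\rangle=(c_0+2c_1)(s_0+2s_1)
+2(c_0+c_1+c_2)(s_0+s_1+s_2)-3c_0s_0 .
\]
The completeness relation of $SU(3)$ evaluates the sums in (\ref{main}). The
results are given in Table 1.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|c||c|c|}
\hline
 & first line of $f_2$ & $\sum Q\cos w\phi$\\ \hline
gauge field & $3\langle c,c\rangle$ & $2\cos w\theta-2\cos2w\theta$\\ \hline
adjoint & $4\langle s,s\rangle-8\langle c,s\rangle$
 & $2\cos w(\theta+\delta)-2\cos w(2\theta+\delta)$\\ \hline
triplet & $8s_0(s_1-c_1)+\frac{20}3s_1^2-\frac{16}3c_0s_1-8s_1(c_1+c_2)$
 & $-\frac13\cos w(\theta+\delta)$\\ \hline
\end{tabular}
\end{center}
\caption{Two-loop potential of the $SU(3)$ model, up to terms independent of
$\theta$.}
\end{table}

Let $\theta$ be a nondegenerate minimum of $f$ with $0<\theta<\pi$, and let
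$m=\theta/2\pi R$. At next-to-leading order the pole masses are
\begin{align}
m_H^2&=\frac{3\alpha_W}{32\pi^3R^2}\,\frac{f''(\theta)}{Z},\qquad
Z=1+4\ha\Big[\sum_iT_i^2C_1(\phi_i)-2\sum_aT_a^2C_1(\phi_a)\Big],\label{mH}\\
m_W^2&=m^2\Big[1+\ha\Big(\frac{23}6\ln\frac{\Lambda^2}{m^2}
+\frac{151}{18}\Big)\Big]\nonumber\\
&\quad+\frac{\ha}{\pi^2R^2}\Big[\tfrac32(2c_0+3c_1+c_2)
-2\sum_{\rm adjoints}(2s_0+3s_1+s_2)-\sum_{\rm triplets}(s_0+s_1)\Big].
\label{mW}
\end{align}
Here $T_i$ and $T_a$ are eigenvalues of $T$. If no charged particle is massless,
the electric charge at zero momentum is given by
\begin{equation}
\frac3{4e^2}=\frac1{g^2}+\kappa\Big[\frac43\sum_iY_i^2C_1(\phi_i)
-\frac72\sum_aY_a^2C_1(\phi_a)\Big].
\label{e}
\end{equation}

To derive these formulas, expand the one-loop determinants to second order in the
background. On the circle the orbital part is that of $d-1$ real scalars for each
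adjoint mode and of $-4$ for each fermion mode. The spin part is the scalar
bubble times $-F_{MN}F_{MN}$ for an adjoint mode and $+\frac12F_{MN}F_{MN}$ for a
fermion mode, with the charges included in $F$. At zero momentum the bubble is
$J=-\partial A/\partial m^2$, and $\sum_nJ(m_n)=2\kappa C_1(\phi)$. The orbifold
result is half of the circle result plus half of the trace with $\cP$.

\medskip\noindent{\it The Higgs field and the photon.}
For these backgrounds the trace with $\cP$ does not contribute. For bosons it is
supported on $\mathfrak k$, where $T$ and $Y$ act trivially. For fermions it has
no parity-even part.

For a slowly varying $\theta$ one has $F_{MN}F_{MN}=2(\partial_\mu m_n)^2$. The
orbital term is $\frac16\ep J(\partial_\mu m_n)^2$ per scalar, and its KK sum
vanishes at $d=4$. Dividing the spin term by the tree kinetic term
$(\partial\theta)^2/2g^2\pi^2R^2$ gives $Z$. Since $m_H^2$ is itself of one-loop
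order, higher derivatives do not enter, and (\ref{mH}) follows.

For the photon each scalar contributes $J/6$ to the coefficient of $\frac14F^2$.
The totals are $\frac36-4=-\frac72$ and $-\frac46+2=\frac43$. This gives
(\ref{e}).

\medskip\noindent{\it The $W$ boson.}
Take a transverse four-dimensional polarization and $p^2=-m^2$. The
five-dimensional momentum is null, so the spin part vanishes on the circle. For
internal masses $m_b$ and $m_b+m$, the Feynman denominator is $(m_b+xm)^2$. Each
scalar therefore contributes $g^2$ times the squared matrix element of the $W$
generator times
\[
\tfrac12A(m_b)+\tfrac12A(m_b+m)-\int_0^1dx\,A(m_b+xm).
\]
In the adjoint, the transitions $-\theta\to0$ and $0\to\theta$ have weight 1,
while $\theta\to2\theta$ and $-2\theta\to-\theta$ have weight $\frac12$. In the
triplet, $0\to\theta$ has weight $\frac12$. After the KK sum, the first two terms
give the second line of (\ref{mW}). The integral adds $-f_1'(\theta)/4\theta$
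inside the same bracket, which is of higher order at the minimum.

In the trace with $\cP$, one line is again massless and the group factor is $Q$.
The number of scalars is $\tr\cR-2=d-3$. In the spin part the $F_{\mu y}^2$ terms
cancel because of $\cR$. Hence
\begin{align*}
\delta m^2&=g^2Q\Big\{(d-3)\Big[\tfrac12A(m)-\int_0^1dx\,A(xm)\Big]
+4m^2\int_0^1dx\,J(xm)\Big\}\\
&=g^2Q\,\frac{\Omega_V}{2(d-1)}\,A(m).
\end{align*}
The function $\Omega_V$ of (\ref{tw}) has reappeared from a different
calculation, for all $d$. After subtraction this is
$\ha Qm^2[\frac{23}3\ln(\Lambda^2/m^2)+\frac{151}9]$, and $Q=\frac12$ gives
(\ref{mW}).\footnote{For $P_I=1$, Ref.~\cite{FKW} has the same logarithm but the
constant $\frac{154}9$. We have not located the origin of the difference. In the
ordinary Feynman gauge, in units of $-\frac12g^2QA(m)$, the vector-vector,
vector-scalar, scalar-scalar, ghost and seagull graphs give
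\[
\frac{11d^2-41d+34}{2(d-1)(d-3)},\qquad \frac{3(d-2)}{2(d-3)},\qquad
-\frac2{d-1},\qquad-\frac1{d-1},\qquad 2-d .
\]
The first entry is read off from Eq.~(8) of \cite{FKW}. The sum is
$-\Omega_V/(d-1)$, which confirms $\frac{151}9$.}

\medskip\noindent{\it An example.}
Take one periodic adjoint fermion. This model is not realistic, but its vacuum is
known exactly at one loop. We have
\[
f_1'=-8\sum_ww^{-4}\sin\frac{3w\theta}2\cos\frac{w\theta}2 .
\]
By $|\sin wx|\le w|\sin x|$, the terms with $w\ge2$ are bounded by
$\pi^2/8-1+3\zeta(3)/8<1$ times the first. So the global minimum on $[0,\pi]$ is
$\theta_0=2\pi/3$. There, with $H=52L_1-89$,
\begin{align*}
f_1''&=\tfrac{16}3\zeta(3),\qquad f_1'''=-12S_2(\theta_0),\\
f_2'&=-6\sum_w\frac{H+52\ln w}{w^4}\sin w\theta_0\simeq-4.885H+10.83,\\
f_2''&=-\tfrac43\zeta(3)\ln3-12S_2(\theta_0)^2
+6\sum_w\frac{H+52\ln w}{w^3}\cos w\theta_0\simeq-3.205H-11.84 .
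\end{align*}
The minimum moves to $\theta_0-\ha f_2'/f_1''$. Equations (\ref{mH})--(\ref{e})
then give
\begin{gather*}
m_H^2=\frac{\alpha_W\zeta(3)}{2\pi^3R^2}
\big[1-\ha\,(76.2\ln\Lambda R+59.9)\big],\\
m_W^2=\frac1{9R^2}\big[1+\ha\,(45.5\ln\Lambda R+41.7)\big],\qquad
\alpha_W=\tfrac43\alpha_{\rm em}(1+7.1\,\ha).
\end{gather*}
Therefore
\begin{equation}
\frac{m_H^2}{m_W^2}=\frac{6\zeta(3)}{\pi^3}\,\alpha_{\rm em}
\Big[1-\frac{\alpha_{\rm em}}\pi\,(20.3\ln\Lambda R+15.7)\Big].
\end{equation}

\section*{The cutoff logarithm in the Randall-Sundrum spacetime}

Now allow any $k$ and any kink masses $M$, and put $z=e^{\pi kR}$. In the $SU(3)$
model with periodic triplets, each $\theta$-dependent tower mixes two components
through an angle $\vartheta$. Each component obeys
\begin{equation}
\frac d{dy}\begin{pmatrix}u\\v\end{pmatrix}
=\begin{pmatrix}-M&pe^{ky}\\pe^{ky}&M\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix}
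\label{ode}
\end{equation}
at Euclidean momentum $p$. For a fermion, $u$ and $v$ are the two chiralities of
$e^{-2ky}\psi$. For a vector, $u=e^{-ky/2}A_\mu$ and $M=k/2$. With $q=p/k$ and
$\nu=M/k+\frac12$, the transfer matrix across the interval has unit determinant
and equals
\begin{gather*}
(t_{ij})=q\sqrt z\begin{pmatrix}F_{\nu-1,\nu}&F_{\nu,\nu}\\
F_{\nu-1,\nu-1}&F_{\nu,\nu-1}\end{pmatrix},\\
F_{\sigma,\tau}=K_\sigma(q)I_\tau(qz)-(-1)^{\sigma-\tau}I_\sigma(q)K_\tau(qz).
\end{gather*}

Through two loops, $V_{\rm eff}=V_1+V_{\log}$ plus a term independent of
$\Lambda$. Here $V_1$ is the known one-loop potential \cite{OW}, and
\begin{align}
V_1&=\sum_{\rm towers}N\int\frac{d^4p}{(2\pi)^4}
\ln\Big(1+\frac{\sin^2\vartheta}{t_{12}t_{21}}\Big),\nonumber\\
V_{\log}&=-\sum_{\rm towers}N\int\frac{d^4p}{(2\pi)^4}\,
\frac{p\sin^2\vartheta}{t_{12}t_{21}+\sin^2\vartheta}
\Big[\beta\,\frac{t_{22}+zt_{11}}{t_{21}}
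+\beta'\,\frac{t_{11}+zt_{22}}{t_{12}}\Big].
\label{RS}
\end{align}
With $\beta$ and $\beta'$ in units of $-\kappa g_5^2\ln(\Lambda/k)$, the data are
\[
\begin{array}{c|cccc}
 &N&\vartheta&\beta&\beta'\\ \hline
W&3&\theta/2&23/12&0\\
Z&3/2&\theta&-23/6&0\\
\mbox{triplet}&-2&\theta/2&3/4&-3/2
\end{array}
\]
For a quark, $N$ is tripled and $3\alpha_s/\alpha_W$ is added to both entries
$\beta$ and $\beta'$.

To derive (\ref{RS}), note first that the Wilson line is nonlocal. A two-loop pole
that depends on $\theta$ must therefore come from a one-loop subgraph. In five
dimensions such subgraphs have poles only on the branes.

The brane kinetic terms already carry the dimension allowed at order $g_5^2$, so
their poles cannot depend on $k$ or $M$. This locality argument is standard for
gauge couplings \cite{CCT}. No operator of lower dimension is available.
Gauge-field masses are forbidden by gauge invariance, and a fermion mass would have
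to join a doublet to a singlet. Hence (\ref{run}) holds unchanged.

The full potential is independent of $\mu$. At $\mu=k$, all its dependence on
$\Lambda$ lies in the first-order effect of $r_I(k)$ and $\rho_I(k)$. The
eigenvalues of $\hat Q_I$ are $1$ on the $SU(2)$ generators and $-3$ on the $U(1)$
generator, so the even component of $Z$ has $\frac14-\frac94=-2$. For the triplet
they are $\frac13$ on the doublet and $-\frac23$ on the singlet. Gluons add
$\frac43\alpha_s/\alpha_W$. These values give the listed $\beta$ and $\beta'$.
Kinetic mixing between $Z$ and the photon enters only at second order.

Gauge $A_y$ away. With the brane terms included, the two components start at $y=0$
as $(1,p\beta)^T$ and $(p\beta',1)^T$. At $y=\pi R$, after the rotation by
$\vartheta$, they must be annihilated by $(pz\beta,1)$ and $(1,pz\beta')$,
respectively. To first order the determinant of these two conditions is
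\[
\big[t_{21}+p\beta(t_{22}+zt_{11})\big]
\big[t_{12}+p\beta'(t_{11}+zt_{22})\big]+\sin^2\vartheta .
\]
Expanding the $\theta$-dependent part of its logarithm gives (\ref{RS}).

\medskip\noindent{\it The QCD correction.}
For gluon exchange $\beta=\beta'=-\frac34\alpha_sR\ln(\Lambda/k)$. Let $y_0$ and
$y_\pi$ be the positions of the branes. By (\ref{ode}), the change of
$t_{12}t_{21}$ equals
$\beta(\partial_{y_\pi}-\partial_{y_0})(t_{12}t_{21})$, because the terms with $M$
cancel. So for each quark tower we have the exact relation
\begin{equation}
V_{\log}^{\rm QCD}=\beta\,(\partial_{y_\pi}-\partial_{y_0})V_1 .
\end{equation}

For $|M|<k/2$ and $z\to\infty$ at fixed $x=pz/k$,
\[
t_{12}t_{21}\to\frac{\pi x\,I_\nu(x)I_{1-\nu}(x)}{2\sin\pi\nu},
\]
with relative corrections of order $z^{2|M|/k-1}$. For the top quark of \cite{H},
which has $M/k=0.436$ and $kR=12$, this parameter is $0.008$. In this limit
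$V_1\propto e^{-4ky_\pi}$, and so
\begin{equation}
\frac{V_{\log}^{\rm QCD}}{V_1}=-4k\beta=3\alpha_s\,kR\,\ln\frac\Lambda k
\label{QCD}
\end{equation}
for every $\theta$. For $M=0$ no limit is needed. There
$V_1\propto(e^{ky_\pi}-e^{ky_0})^{-4}$, so (\ref{QCD}) is multiplied by
$\coth\frac12\pi kR$. As $k\to0$ the coefficient of $\ln\Lambda$ tends to
$6\alpha_s/\pi$, in agreement with (\ref{main}).

In flat spacetime (\ref{main}) also gives the constant. For a periodic quark, the
QCD part of the first line of $f_2$ is proportional to
$[C_3(\phi)-\zeta(3)]^2$ up to a constant, and does not affect $f''(0)$. The
second line gives the relative correction
\[
\frac{\alpha_s}\pi\Big[6L_1-\frac{6\zeta'(3)}{\zeta(3)}-\frac{15}2\Big].
\]
Table 2 compares the two spacetimes.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & {\bf flat spacetime} & {\bf Randall-Sundrum spacetime}\\ \hline
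logarithm & $(6\alpha_s/\pi)\ln\Lambda R$
 & $(6\alpha_s/\pi)\,\frac12\pi kR\,\ln(\Lambda/k)$\\
 & $0.19\ln\Lambda R$ & $3.6\ln(\Lambda/k)$\\ \hline
constant & $7.98\,\alpha_s/\pi$ & not computed\\
 & $0.25$ & \\ \hline
\end{tabular}
\end{center}
\caption{Relative two-loop QCD correction to the quark contribution to $f''(0)$.
The numbers are for $\alpha_s=0.1$ and $kR=12$.}
\end{table}

Equation (\ref{QCD}) holds at fixed $k$, $R$ and $M$, and part of it is absorbed
if $M$ is refitted to the top mass. It shows that the loop expansion of the warped
Higgs potential is governed by $\alpha_skR$ rather than $\alpha_s$. At $kR=12$, a
change of $\Lambda$ by a factor of two changes the two-loop term by $2.5$ times
the one-loop top contribution. A prediction of $m_H$ in such a model therefore
requires the brane couplings as input, in addition to the geometry and the fermion
masses.

\end{document}
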